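\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\trop}{\mathrm{trop}}
\newcommand{\tf}{\vartheta}
\newcommand{\wall}{\mathfrak{d}}
\newcommand{\scat}{\mathfrak{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\mathbin{+_\tf}}
\newcommand{\lra}[1]{\langle #1\rangle}
\DeclareMathOperator{\bconv}{conv_{BL}}
\DeclareMathOperator{\Sing}{Sing}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Broken Planes and the Broken Line Jensen Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

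\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Fr\'ias-Medina and Magee that convexity with respect to broken lines is characterized by a Jensen inequality for products of theta functions.
The original proof relies on two algorithms of Cheung, Magee and N\'ajera Ch\'avez.
We replace both with one observation: a broken line segment, and a pair of broken lines contributing to a structure constant, are two slices of the same piecewise linear map on a quadrant.
We also give a short proof that the broken line convex hull commutes with tropical Minkowski addition.
\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we revisit {\it broken line convex geometry}, the theory of convexity that Fr\'ias-Medina and Magee \cite{FM} develop on the rational tropicalization $U^\trop(\Q)$ of a cluster variety $U$.
Its segments are broken line segments, and its sums come from multiplying theta functions.
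We give simpler proofs that two classical facts survive in this setting:
\begin{enumerate}
\item Convex functions are characterized by Jensen's inequality.
\item The convex hull of a Minkowski sum is the Minkowski sum of the convex hulls.
\end{enumerate}
The first is the main theorem of \cite{FM}.
To state it, write $\alpha_{p_1,\dots,p_d}^r$ for the coefficient of $\tf_r$ in $\tf_{p_1}\cdots\tf_{p_d}$.
We keep the sign convention of \cite{FM}, in which a minimum of linear functions on a vector space is called convex.

\begin{definition}[\cite{FM}]\label{def:convex}
A function $\varphi:S\to\Q$ on a broken line convex set $S\subset U^\trop(\Q)$ is {\it convex with respect to broken lines} if
\[\varphi(\sigma(t))\geq(1-t)\,\varphi(\sigma(0))+t\,\varphi(\sigma(1))\]
for all broken line segments $\sigma:[0,1]\to S$ and all $t\in[0,1]$.
\end{definition}

\begin{theorem*}[Theorem~\ref{thm:Jensen}; {\cite[Theorem~2]{FM}}]
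Such a function $\varphi$ is convex with respect to broken lines if and only if
\[\varphi(s)\geq\sum_{i=1}^d\frac{a_i}{A}\,\varphi(s_i)\]
whenever $s_1,\dots,s_d,s\in S$, the weights $a_i\in\Q_{\geq0}$ have sum $A>0$, the points $a_is_i$ and $As$ are integral, and $\alpha_{a_1s_1,\dots,a_ds_d}^{As}\neq0$.
\end{theorem*}

No closedness is required of $S$, and no continuity of $\varphi$.
The content of the theorem lies in the case $d=2$, where one must pass back and forth between segments and the pairs of broken lines counted by $\alpha_{p,q}^r$.
For this \cite{FM} quotes Propositions~4.10 and 5.4 and Theorem~6.1 of \cite{CMN}.
These rest on two algorithms, one for each direction, which occupy Sections~4 and 5 of that paper.

Our replacement is a change of variables.
Given a segment $\sigma$ from $s_1$ to $s_2$, set
\[\Gamma(x,y)=(x+y)\,\sigma\Big(\frac{y}{x+y}\Big),\qquad x,y\geq0.\]
Walls are cones and bends are linear maps, so $\Gamma$ also bends correctly along other lines in the quadrant.
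In particular its restrictions to the rays going right and up from $(a,b)$ are broken lines with initial exponents $as_1$ and $bs_2$.
Their final exponents are $a\,\partial_x\Gamma$ and $b\,\partial_y\Gamma$.
The condition for this pair to contribute to a structure constant is then Euler's identity
\[a\,\partial_x\Gamma+b\,\partial_y\Gamma=\Gamma(a,b),\]
and the construction is reversible.
We carry this out in \S\ref{sec:planes}, including for segments that meet the singular locus, and deduce the theorem in \S\ref{sec:functions}.
The only results we quote are the positivity of scattering functions and the product formula of \cite{GHKK}.

Next, we turn to the tropical Minkowski sum $\pt$ and the broken line convex hull $\bconv$.

\begin{theorem*}[Theorem~\ref{thm:Minkowski}; {\cite[Theorem~32]{FM}}]
For all $S,T\subset U^\trop(\Q)$,
\[\bconv(S\pt T)=\bconv(S)\pt\bconv(T).\]
\end{theorem*}

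The harder inclusion is obtained in \cite{FM} by filtering the hull by $d$-fold products of theta functions and regrouping a doubly indexed product.
In \S\ref{sec:Minkowski} it follows from a three-line computation that needs no description of the hull.

Finally, we indicate what comes from earlier work.
Both theorems are due to \cite{FM}, and the correspondence between segments and pairs of broken lines is due to \cite{CMN}.
Our induction on $d$ is the usual one, and it appears in \cite{FM} as well.
Convexity of functions along broken lines goes back to \cite[\S8]{GHKK} and, for surfaces, \cite{Mandel}.
The closest relative of our construction is the bijection between {\it jagged paths} and broken lines on a cone given by radial projection; see \cite{GS} and \cite[\S4]{GHS}.
The homogenization $\Gamma$ and the Minkowski difference used in \S\ref{sec:Minkowski} are standard tools of convex geometry.
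Our contribution is to place the segment and both broken lines on one surface, in a way that also handles non-generic paths.

\section{Background}\label{sec:background}

We work in the setting of \cite{FM}, and all intervals are intervals in $\Q$.
A choice of seed, fixed throughout, identifies $U^\trop(\Q)$ with a $\Q$-vector space $V$ and $U^\trop(\Z)$ with a lattice in $V$.

\begin{definition}[\cite{CMN,FM}]
A set $S\subset V$ is {\it broken line convex} if it contains every broken line segment whose two endpoints it contains.
The smallest broken line convex set containing a given set $S$ is denoted $\bconv(S)$.
\end{definition}

\subsection{Scattering diagrams and broken lines}

The cluster scattering diagram $\scat$ in $V$ is the colimit of finite diagrams $\scat_k$, its truncations to order $k$.
A wall $(\wall,f_\wall)$ consists of a convex rational polyhedral cone $\wall$ spanning a hyperplane $n^\perp$, with $n$ primitive, and a power series $f_\wall$ with constant term $1$ and exponents in $n^\perp$.
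The singular locus $\Sing(\scat_k)$ is formed by the boundaries of the walls and their intersections of codimension at least two.

A {\it $k$-generic path} is a continuous path in $V\setminus\Sing(\scat_k)$ with finitely many domains of linearity and with endpoints off the walls of $\scat_k$.
On each domain its velocity is $-m$ for an integral vector $m$, the {\it exponent}.
Its bends must be {\it allowed}: where the exponent changes from $m$ to $m'$, the path crosses some walls of $\scat_k$ in a hyperplane $n^\perp$ transversally, and
\begin{equation}\label{eq:allowed}
z^{m'-m}\ \text{ appears in }\ f^{|\lra{n,m}|},
\end{equation}
where $f$ is the product of the functions on these walls.
The {\it type} of the path records its initial exponent and, in order, the walls and the term used at each bend.
A {\it piece} of the path is the affine map $\Q\to V$ that agrees with it on one domain of linearity.

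A $k$-generic path with domain $\Q_{\leq0}$ is a {\it $k$-generic broken line}.
A {\it broken line segment} is a limit, as $k\to\infty$, of $k$-generic paths of one fixed type with bounded domains.
Thus a segment may end on a wall, and several of its bends may collide in the singular locus.
Constant paths are permitted, with exponent $0$.
An affine change of time does not affect convexity, so we parametrize segments by $[0,1]$, at the cost of making their velocities rational.

\subsection{Results from \texorpdfstring{\cite{GHKK}}{GHKK}}

The theta functions $\tf_p$, for $p\in U^\trop(\Z)$, are a basis of a commutative associative algebra with unit $\tf_0$.
We use the following two facts about them.\footnote{When the injectivity assumption of \cite{GHKK} fails, order is counted using principal coefficients. See \cite[\S7.2]{GHKK} for the passage to $\mathcal A$- and $\mathcal X$-varieties.}

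\begin{theorem}[{\cite[Theorem~1.13, Definition-Lemma~6.2, Proposition~6.4]{GHKK}}]\label{thm:GHKK}
\leavevmode
\begin{enumerate}
\item The functions $f_\wall$ may be taken to have non-negative coefficients.
\item The structure constant $\alpha_{p,q}^r$ counts, with positive weights, the pairs of broken lines with initial exponents $p$ and $q$, a common endpoint $Q$, and final exponents adding up to $r$.
The count is made order by order. Up to order $k$ it involves finitely many types of $k$-generic broken lines, and $Q$ may be any point sufficiently close to $r$ and outside a finite union of hyperplanes.
\end{enumerate}
\end{theorem}

In particular, all structure constants are non-negative.

\section{Broken planes}\label{sec:planes}

In this section we relate segments to structure constants.
We first express bending by linear maps, which can be applied to a plane as easily as to a line.

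\subsection{Bends as shears}

Consider a bend as in \eqref{eq:allowed}, and choose either sign for $n$.
Let $C$ be the interior in $n^\perp$ of the intersection of the walls used.
It is a convex cone containing the bend point.
Put $e=|\lra{n,m}|$ and
\[\tau(v)=v-\frac{\lra{n,v}}{e}\,(m'-m).\]
The linear map $\tau$ is invertible, fixes $n^\perp$ pointwise, and satisfies $n\circ\tau=n$.
We call $(C,n,\tau)$ the {\it shear} of the bend.

\begin{lemma}\label{lem:shear}
\leavevmode
\begin{enumerate}
\item The pieces $\ell_-$ and $\ell_+$ on the negative and positive sides of the bend satisfy $\ell_+=\tau\circ\ell_-$.
\item Let $\ell:\Q\to V$ be any affine map crossing $C$ transversally, in either direction.
The path that follows $\ell$ where $n\leq0$ and $\tau\circ\ell$ where $n\geq0$ has an allowed bend, once its speed is multiplied by a sufficiently divisible integer.
\end{enumerate}
\end{lemma}

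\begin{proof}
Whichever way the path in (2) crosses $C$, its exponent changes by $h(m'-m)$, where $h=|\lra{n,\dot\ell}|/e$.
For $\ell=\ell_-$ we have $h=1$, so we recover the given bend. This proves (1).
In general, speeding up makes the exponents integral and $h$ a positive integer.
The monomial $z^{m'-m}$ appears in $f^e$, whose coefficients are non-negative, so $z^{h(m'-m)}$ appears in $f^{he}$.
\end{proof}

Paths of the same type have the same shears.
So if an endpoint converges along a sequence of such paths, then every piece converges, and the limits still satisfy (1).

\subsection{Patterns and transversals}

Let $(x,y)$ be coordinates on $\Q^2$.

\begin{definition}
A {\it pattern} consists of shears $(C_j,n_j,\tau_j)$ for $1\leq j\leq N$, and linear maps $L_j:\Q^2\to V$ and vectors $w_j\in V$ for $0\leq j\leq N$. For each $j\geq1$ we require that
\[L_j=\tau_j\circ L_{j-1},\qquad w_j=\tau_j(w_{j-1}),\]
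and that $n_j\circ L_j$ be a positive multiple of $y-\mu_jx$ for some $\mu_j>0$.
\end{definition}

The vectors $w_j$ serve to push the picture into general position.
For $\eps>0$ put $G_j^\eps=L_j+\eps w_j$.
The $j$-th {\it crease} is the zero set of $n_j\circ G_j^\eps$.
It is a line $y=\mu_jx+\eps\beta_j$, and on it
\begin{equation}\label{eq:crease}
G_{j-1}^\eps=G_j^\eps=xP_j+\eps R_j,\qquad\text{where } P_j=L_j(1,\mu_j),\quad R_j=L_j(0,\beta_j)+w_j.
\end{equation}

A {\it transversal} is one of the following paths in $\Q^2$; see Figure~\ref{fig:plane}.
\begin{itemize}
\item The {\it diagonal} is $t\mapsto(1-t,t)$ for $t\in[0,1]$.
\item For $a,b>0$, the {\it corner at $(a,b)$} comes in from the right along $y=b$ and leaves upward along $x=a$.
We parametrize its two {\it legs} by $t\mapsto(a-at,b)$ and $t\mapsto(a,b-bt)$ for $t\leq0$. The corner runs backward along the second leg.
\end{itemize}
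A pattern {\it fits} a transversal if, for all small $\eps>0$, the transversal crosses the creases at distinct points in the order $1,\dots,N$, and $G_j^\eps$ sends the $j$-th crossing point into $C_j$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.85]
\draw[->] (0,0)--(5.6,0) node[right]{$x$};
\draw[->] (0,0)--(0,4.6) node[above]{$y$};
\draw[dashed] (0,0)--(5.3,2.385);
\draw[dashed] (0,0)--(3.6,4.32);
\draw[dashed] (0,.35)--(3.31,4.32);
\draw[very thick,orange] (2,0)--(0,2);
\draw[very thick,violet] (5.3,1.8)--(2.6,1.8)--(2.6,4.4);
\fill[violet] (2.6,1.8) circle (2pt) node[above right]{$(a,b)$};
\node[below] at (2,0) {$(1,0)$};
\node[left] at (0,2) {$(0,1)$};
\node at (4.2,.7) {$G_0^\eps$};
\node at (4.4,3.3) {$G_1^\eps$};
\node at (1,3.4) {$G_3^\eps$};
\end{tikzpicture}
\caption{Three creases (dashed), the diagonal, and a corner. The two parallel creases represent bends that collide as $\eps\to0$.}
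\label{fig:plane}
\end{figure}

\begin{lemma}\label{lem:fit}
A pattern that fits one transversal fits every transversal.
\end{lemma}

\begin{proof}
We restate both conditions without mentioning the transversal.
Each function $y-\mu_jx$ increases strictly along it.
For small $\eps$ it therefore crosses the $j$-th crease exactly once, at a point whose first coordinate $x_j(\eps)$ has a positive limit as $\eps\to0$.
Creases of different slopes are crossed in order of slope, and parallel creases in order of intercept.
So the first condition says that the pairs $(\mu_j,\beta_j)$ increase strictly in lexicographic order.

By \eqref{eq:crease}, the image of the $j$-th crossing point is a positive multiple of $P_j+(\eps/x_j(\eps))R_j$.
As $C_j$ is a convex cone, the second condition says that $P_j+\eta R_j\in C_j$ for all small $\eta>0$.
\end{proof}

\begin{definition}
A {\it broken plane} is a pattern that fits the transversals.
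Its {\it underlying map} $\Gamma:\Q_{\geq0}^2\to V$ equals $L_j$ on the sector $\mu_j\leq y/x\leq\mu_{j+1}$, where $\mu_0=0$ and $\mu_{N+1}=\infty$.
\end{definition}

\subsection{Segments and structure constants}

\begin{prop}\label{prop:dictionary}
Let $s_1,s_2,s\in V$ and $a,b\in\Q_{>0}$. The following are equivalent.
\begin{enumerate}
\item Some broken line segment $\sigma$ has $\sigma(0)=s_1$, $\sigma(1)=s_2$ and $\sigma\big(\frac{b}{a+b}\big)=s$.
\item $\alpha_{cas_1,\,cbs_2}^{c(a+b)s}\neq0$ for some $c\in\Z_{>0}$ making the three points integral.
\item The same holds for all sufficiently divisible $c\in\Z_{>0}$.
\end{enumerate}
\end{prop}

\begin{proof}
Clearly (3) implies (2).
We show that each of (1) and (2) yields a broken plane with
\begin{equation}\label{eq:values}
\Gamma(1,0)=s_1,\qquad\Gamma(0,1)=s_2,\qquad\Gamma(a,b)=(a+b)s,
\end{equation}
and that such a broken plane yields both (1) and (3).

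\smallskip
{\it From paths to planes.}
Given (1), regard $\sigma$ and its approximating generic paths as maps on the diagonal.
Discard the bends whose times tend to $0$ or $1$, and prolong the outermost remaining pieces.
The diagonal lies on a line missing the origin, so the limiting pieces extend uniquely to linear maps $L_0,\dots,L_N$ on $\Q^2$.

Given (2), we may take $c=1$, because \eqref{eq:values} is unchanged by scaling $(a,b)$.
Put $r=(a+b)s$.
By Theorem~\ref{thm:GHKK} and the pigeonhole principle, there is a sequence of contributing pairs of one fixed type whose endpoints $Q$ tend to $r$.
Regard the two broken lines as maps on the two legs of the corner at $(a,b)$.
A limiting piece $t\mapsto u-tm$ extends uniquely to a linear map $L$ on $\Q^2$. This map has $L(a,b)=u$, together with $L(a,0)=m$ on the first leg or $L(0,b)=m$ on the second.
The two final pieces have $u=r$, and their exponents add up to $r$.
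Hence they extend to the \emph{same} linear map.
Listing it once, we again obtain maps $L_0,\dots,L_N$, ordered along the transversal.

In either case, fix one member far along the sequence.
Its pieces have the same velocities as the limiting ones, so they have the form $L_j+w_j$.
(On the corner, both final pieces give the vector $Q-r$.)
Take the shears of its bends, with each $n_j$ increasing in the direction of the transversal.
Lemma~\ref{lem:shear}(1) gives $L_j=\tau_j\circ L_{j-1}$ and $w_j=\tau_j(w_{j-1})$.
The linear function $n_j\circ L_j$ increases across the limiting position of the $j$-th bend and vanishes there.
That position has $x,y>0$, so $n_j\circ L_j$ is a positive multiple of $y-\mu_jx$ with $\mu_j>0$.
Thus we have a pattern.

For the pieces $L_j+\eps w_j$, the bend times and bend points are affine functions of $\eps$.
At $\eps=1$ the times are strictly ordered and interior to their domains, and the points lie in the cones $C_j$.
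At $\eps=0$ the corresponding closed conditions hold.
By convexity, the strict conditions hold for $0<\eps\leq1$.
So the pattern fits our transversal, and by Lemma~\ref{lem:fit} it is a broken plane.
It satisfies \eqref{eq:values} by construction.

\smallskip
{\it From planes to paths.}
Take a broken plane satisfying \eqref{eq:values}, a transversal, and a small $\eps>0$.
Move along the transversal, applying $G_0^\eps$ up to the first crease, then $G_1^\eps$ up to the second, and so on.
This gives a continuous path in $V$, which tends to the restriction of $\Gamma$ as $\eps\to0$.
Its velocities do not depend on $\eps$ or $w_0$.
By Lemma~\ref{lem:shear}(2), its bends at the creases become allowed after one fixed speeding up.

For fixed $\eps$, the order of the crossings and their membership in the $C_j$ are open conditions on $w_0$, and each $w_j$ is the image of $w_0$ under an invertible map.
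So for any $k$, an arbitrarily small change of $w_0$ makes the path avoid $\Sing(\scat_k)$.
It also moves the images of the ends of the diagonal, or of the vertex of the corner, off any given finite set of hyperplanes.

On the diagonal, letting $k\to\infty$ and $\eps\to0$ shows that $\sigma(t)=\Gamma(1-t,t)$ is a broken line segment. This gives (1).

On the corner at $(ca,cb)$, our parametrization of the legs has speed proportional to $c$.
For sufficiently divisible $c$, the legs therefore give two generic broken lines.
Their initial exponents are $L_0(ca,0)=cas_1$ and $L_N(0,cb)=cbs_2$, and their common endpoint tends to $\Gamma(ca,cb)=c(a+b)s$.
Passing to a sequence $\eps\to0$, we may assume that the vertex always lies in the domain of $G_i^\eps$ for one index $i$.
The pairs then have a fixed type, and their final exponents add up to
\[L_i(ca,0)+L_i(0,cb)=L_i(ca,cb)=\Gamma(ca,cb)=c(a+b)s.\]
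By Theorem~\ref{thm:GHKK}, such a pair contributes positively to the structure constant once $\eps$ is small. This gives (3).
\end{proof}

\begin{remark}
Suppose the vertical axis of $V=\Q^2$ is a wall with function $1+z^{(0,1)}$, as in type $A_2$.
Then $\Gamma(x,y)=(y-x,\min(x,y))$ underlies a broken plane with one crease.
On the diagonal we see the segment from $(-1,0)$ to $(1,0)$ that bends at $(0,\frac12)$.
On the corner at $(1,1)$ we see the summand $\tf_{(0,1)}$ of $\tf_{(-1,0)}\tf_{(1,0)}$.
\end{remark}

\section{Convexity for functions}\label{sec:functions}

We can now prove the main theorem.

\begin{theorem}\label{thm:Jensen}
Let $S\subset U^\trop(\Q)$ be broken line convex.
A function $\varphi:S\to\Q$ is convex with respect to broken lines if and only if
\begin{equation}\label{eq:Jensen}
\varphi(s)\geq\sum_{i=1}^d\frac{a_i}{A}\,\varphi(s_i)
\end{equation}
whenever $s_1,\dots,s_d,s\in S$, the weights $a_i\in\Q_{\geq0}$ have sum $A>0$, the points $a_is_i$ and $As$ are integral, and $\alpha_{a_1s_1,\dots,a_ds_d}^{As}\neq0$.
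\end{theorem}

\begin{proof}
Suppose \eqref{eq:Jensen} holds. Let $\sigma:[0,1]\to S$ be a broken line segment and let $0<t<1$.
Proposition~\ref{prop:dictionary} with $(a,b)=(1-t,t)$ gives a $c$ with $\alpha_{c(1-t)\sigma(0),\,ct\sigma(1)}^{c\sigma(t)}\neq0$.
For the weights $c(1-t)$ and $ct$, inequality \eqref{eq:Jensen} is the inequality of Definition~\ref{def:convex}.

Conversely, suppose $\varphi$ is convex with respect to broken lines.
Since $\tf_0=1$, we may assume all $a_i>0$.
We use induction on $d$, proving along with \eqref{eq:Jensen} that the other hypotheses already force $s\in S$.
If $d=1$, then $s=s_1$.
If $d>1$, put $A'=A-a_d$.
Expanding the product of the first $d-1$ theta functions, we find an integral point $A's'$ with
\[\alpha_{a_1s_1,\dots,a_{d-1}s_{d-1}}^{A's'}\neq0\qquad\text{and}\qquad\alpha_{A's',\,a_ds_d}^{As}\neq0.\]
By induction, $s'\in S$ and $A'\varphi(s')\geq\sum_{i<d}a_i\varphi(s_i)$.
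By Proposition~\ref{prop:dictionary}, some segment from $s'$ to $s_d$ passes through $s$ at time $a_d/A$.
This segment lies in $S$. Hence $s\in S$ and
\[A\varphi(s)\geq A'\varphi(s')+a_d\varphi(s_d)\geq\sum_{i=1}^da_i\varphi(s_i).\qedhere\]
\end{proof}

\section{Tropical Minkowski sum}\label{sec:Minkowski}

In this section we reduce the compatibility of sums and hulls to three formal rules.

\begin{definition}[\cite{FM}]
For $S,T\subset U^\trop(\Q)$, the {\it tropical Minkowski sum} $S\pt T$ consists of the points $u$ such that $\alpha_{cs,ct}^{cu}\neq0$ for some $s\in S$, some $t\in T$, and some $c\in\Z_{>0}$ making $cs$, $ct$ and $cu$ integral.
\end{definition}

The first and third rules below correspond to \cite[Lemma~20, Proposition~21]{FM}.

\begin{lemma}\label{lem:rules}
\leavevmode
\begin{enumerate}
\item The operation $\pt$ is commutative and associative.
\item $\lambda(S\pt T)=\lambda S\pt\lambda T$ for all $\lambda\in\Q_{>0}$.
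\item For $0<\lambda<1$, the set $(1-\lambda)S\pt\lambda S$ contains $S$.
It equals $S$ for all such $\lambda$ if and only if $S$ is broken line convex.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:dictionary} with $a=b=1$, if one $c$ works in the definition of $\pt$, then every sufficiently divisible $c$ does.
This gives (2), and it lets us use a common $c$ in an iterated sum.
As structure constants are non-negative, it follows that $u\in(S\pt T)\pt R$ exactly when $\alpha_{cs,ct,cr}^{cu}\neq0$ for some $s\in S$, $t\in T$, $r\in R$ and $c$.
This condition is symmetric in the three sets, and commutativity is clear, so (1) holds.

By Proposition~\ref{prop:dictionary} with $(a,b)=(1-\lambda,\lambda)$, the set in (3) consists of the points $\sigma(\lambda)$, where $\sigma$ is a segment with both endpoints in $S$.
Constant segments are included, so (3) follows.
\end{proof}

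\begin{theorem}\label{thm:Minkowski}
For all $S,T\subset U^\trop(\Q)$ we have $\bconv(S\pt T)=\bconv(S)\pt\bconv(T)$.
\end{theorem}

\begin{proof}
We use Lemma~\ref{lem:rules} throughout, with $0<\lambda<1$.
Put $X=\bconv(S)$, $Y=\bconv(T)$ and $H=\bconv(S\pt T)$. Then
\[(1-\lambda)(X\pt Y)\pt\lambda(X\pt Y)=\big((1-\lambda)X\pt\lambda X\big)\pt\big((1-\lambda)Y\pt\lambda Y\big)=X\pt Y.\]
So $X\pt Y$ is broken line convex. It contains $S\pt T$, and hence it contains $H$.

For the other inclusion, let $R$ be any set and let $E_R=\{u:\{u\}\pt R\subset H\}$. Then
\begin{align*}
(1-\lambda)E_R\pt\lambda E_R\pt R&\subset(1-\lambda)E_R\pt\lambda E_R\pt(1-\lambda)R\pt\lambda R\\
&=(1-\lambda)(E_R\pt R)\pt\lambda(E_R\pt R)\\
&\subset(1-\lambda)H\pt\lambda H=H.
\end{align*}
Thus $(1-\lambda)E_R\pt\lambda E_R\subset E_R$, and $E_R$ is broken line convex.
Now $S\subset E_T$, so $X\subset E_T$.
This says that $T\subset E_X$, so $Y\subset E_X$.
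That is, $X\pt Y\subset H$.
\end{proof}

\begin{thebibliography}{GHKK}

\bibitem[CMN]{CMN}
M.-W. Cheung, T. Magee and A. N\'ajera Ch\'avez,
{\it Compactifications of cluster varieties and convexity},
Int. Math. Res. Not. IMRN (2022); arXiv:1912.13052.

\bibitem[FM]{FM}
J. B. Fr\'ias-Medina and T. Magee,
{\it Fundamentals of broken line convex geometry},
arXiv:2407.02427.

\bibitem[GHKK]{GHKK}
M. Gross, P. Hacking, S. Keel and M. Kontsevich,
{\it Canonical bases for cluster algebras},
J. Amer. Math. Soc. {\bf 31} (2018), 497--608.

\bibitem[GHS]{GHS}
M. Gross, P. Hacking and B. Siebert,
{\it Theta functions on varieties with effective anticanonical class},
Mem. Amer. Math. Soc. {\bf 278} (2022); arXiv:1601.07081.

\bibitem[GS]{GS}
M. Gross and B. Siebert,
{\it Theta functions and mirror symmetry},
Surveys in Differential Geometry {\bf 21} (2016); arXiv:1204.1991.

\bibitem[M]{Mandel}
T. Mandel,
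{\it Tropical theta functions and log Calabi--Yau surfaces},
Selecta Math. (N.S.) {\bf 22} (2016); arXiv:1407.5901.

\end{thebibliography}

\end{document}
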